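# Non-Abelian Vortex Knots That Stay Knotted for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex knots in a superfluid usually decay by reconnection. Simulations indicate that non-Abelian knots in the cyclic phase of a spin-2 Bose–Einstein condensate resist this decay. However, simulations cover finite times, and existing topological arguments exclude by assumption processes that the field equation allows. Here we prove that such knots can avoid untying forever under the full three-dimensional Gross–Pitaevskii equation, in a uniform condensate with any cyclic-phase couplings. The theorem covers large knots of infinitely many types, including the $(3,q)$-torus knots and links for every even $q\ge8$. It allows perturbations that carry a fixed fraction of the total energy, provided they respect a combined rotation of space and spin. We also obtain an exact travelling wave with the same protection. The proof rests on a sharp energy–momentum inequality in which non-commutativity binds three vortex strands together.

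---

Kelvin's vortex atoms [1] raised the question of whether a knot tied in a fluid can last. In a scalar superfluid, vortex lines reconnect, and simulated knots break into separate rings [2,3]. Stable torus knots occur in reduced models of thin filaments [4]. For the scalar Gross–Pitaevskii (GP) equation, del Pino, Juneman, Musso and Wei recently constructed solutions that follow any smooth embedded binormal flow of a closed curve over a bounded time interval [5].

Non-Abelian vortices offer a way to obstruct reconnection [6], and they occur in the cyclic phase of a spin-2 Bose–Einstein condensate (BEC) [7,8]. Invariants of colored links show that certain knots and links cannot be undone by reconnections and strand crossings [9–11]. That notion of protection leaves out rung formation, vortex splitting and collapse to a point [10]. Kobayashi, Nozaki, Koda and Nitta [12] addressed the dynamics. They proposed a stability criterion based on positive braids and mutually non-commuting arcs. It selects a single knot, the trefoil, whose persistence they observed numerically, together with several metastable knots and links.

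Here we prove a result for all times directly from the field equation, with no restriction on rungs, sound emission or nucleation of new vortices. It applies to infinitely many knots, none of which meets the criterion of Ref. [12]. Its hypotheses are a large size, a nearly minimal energy and a discrete symmetry.

Our use of the isoperimetric inequality to control a vortex loop comes from work on scalar rings [13,14]. The two-dimensional energy estimate is due to Sandier and Jerrard [15], and we use the non-Abelian form of Monteil, Rodiac and Van Schaftingen [16]. Static line defects in related models are studied in Ref. [17].

## Two conditions for a knot to survive

The order parameter is a complex traceless symmetric $3\times3$ matrix $A$, with inner product $\langle A,A'\rangle=\frac13\operatorname{tr}(\bar AA')$. We set $\hbar$, the atomic mass and the background density to one. The energy is

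$$E=\int_{\mathbb R^3}\tfrac12|\nabla A|^2+W,\qquad W=\tfrac12\left[c_0(|A|^2-1)^2+c_1\mathbf S^2+c_2|\Psi_{20}|^2\right].$$

Here $\mathbf S$ is the spin density and $\Psi_{20}=\frac13\operatorname{tr}A^2$. The cyclic phase has $c_0,c_1,c_2>0$. Its ground states form the orbit $M$ of $A_0=\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$ under $U(1)\times SO(3)$.

For $A-A_0\in H^1(\mathbb R^3)$, the GP equation $i\partial_tA=-\frac12\Delta A+\partial W/\partial\bar A$ has global solutions. It conserves $E$ and the momentum

$$P=\int\operatorname{Im}\langle A-A_0,\partial_zA\rangle .$$

A vortex charge is a pair $(n,x)\in\Gamma=\pi_1(M)$. The circulation is $n/3$, and $x$ is a unit quaternion in the binary tetrahedral group $T^*$.

Let $q$ be even, and let $\mathcal R$ rotate space by $2\pi/q$ about the $z$-axis. Let $GA=gAg^T$ with $g=\operatorname{diag}(-1,-1,1)$. We call a field **symmetric** if

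$$A\circ\mathcal R=GA .$$

In spinor components this reads $\psi_m\circ\mathcal R=(-1)^m\psi_m$. The GP equation preserves this property, which has two consequences.

**(A) Dynamical confinement.** A charge fixed by $G$ must have integer circulation, so a single $1/3$-vortex ring around the axis is not symmetric. For $q\ge8$ we prove that the cheapest way to carry momentum is instead a circle of total circulation one. If $P=2\pi^2R^2$, the infimum of $E$ over symmetric fields is

$$(1+o(1))E_R,\qquad E_R=2\pi^2R\log R,\qquad R\to\infty. \tag{1}$$

Fields near this bound keep their vortex at radius close to $R$. Without the symmetry, a single $1/3$-vortex ring would carry the same momentum at energy $E_R/\sqrt3$.

**(B) Topological obstruction.** The same fact about fixed charges prevents three $1/3$-strands from separating into unlinked rings. They might still fuse into one ring. We prevent this by giving them the total charge $\gamma_*=(3,\mathbf k)$. A single vortex with this charge costs $3/2$ times as much as the three strands.

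Both effects are non-Abelian, since $G$ would act trivially on an Abelian fundamental group.

## Permanent knots in the cyclic phase

A finite-energy field need not be continuous, so we first define its vortex. Let $B$ be the convolution of $A$ with a fixed smooth radial probability density supported in the unit ball. The **core** is

$$K=\{\operatorname{dist}(B,M)\ge\alpha\},$$

where $\alpha$ is a small constant. Outside $K$, the nearest point $v\in M$ to $B$ assigns a charge to every loop.

In particular, the vertical line over $y\in\mathbb R^2$, closed at infinity, has a charge $h(y)\in\Gamma$ whenever it misses $K$. This is the Dehn labeling of the regions of a knot diagram. We say that the field has **axial charge** $\gamma$ if $h=\gamma$ on more than half of the annulus $R/4<|y|<R/2$.

Closely spaced antiparallel vortices cost little energy, so knottedness must be read at a finite resolution. Fix $0<\delta<1/4$, and write $K(\ell)$ for the closed $\ell$-neighborhood of $K$. Suppose that a finite $\mathcal R$-invariant disjoint union $N$ of smooth closed solid tori and balls satisfies

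$$K(R^\delta)\subset N\subset K(R^{1/4}).$$

We then say that the link formed by the center lines of the tori **represents** the vortex. The empty link counts as trivial. We use cylindrical coordinates $(r,\theta,z)$.

**Theorem 1.** *Fix $c_0,c_1,c_2>0$, an even $q\ge8$ and $0<\delta<1/4$. There are $\eta>0$ and $R_0$ with the following property. Suppose that a symmetric solution has axial charge $\gamma_*$ at $t=0$ and*

$$P=2\pi^2R^2,\qquad R\ge R_0,\qquad E\le(1+\eta)E_R. \tag{2}$$

*Then the following hold at every time $t\in\mathbb R$.*

*(a) For all $\theta$ outside a set of measure $\delta$, the core in the half-plane $\{r\ge R/4\}$ at angle $\theta$ is covered by disjoint discs of total radius at most $R^\delta$. Exactly two or three discs are charged, with circulations $(\frac13,\frac23)$ or $(\frac13,\frac13,\frac13)$. They lie in $|r-R|\le\delta R$, their charges do not all commute, and two of them are at least $R^{1-\delta}$ apart.*

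*(b) No trivial link represents the vortex. Any knot that represents it has genus at least $q/2$.*

Let $\sigma_1,\sigma_2$ be the generators of the three-strand braid group.

**Theorem 2.** *In the same setting, the following hold for all sufficiently large $R$.*

*(i) Fix $\beta=\sigma_1^j\sigma_2^l$ with $j\equiv l\equiv1\pmod3$. Some field satisfying the hypotheses of Theorem 1 has its vortex represented by the closure of $\beta^q$. The same is true of all nearby symmetric fields, with $R$ determined by their momentum. The required size of $R$ depends on $\beta$.*

*(ii) There is a symmetric finite-energy travelling wave $A(y,z-Vt)$, with $V\ne0$, for which (a) and (b) hold.*

Taking $j=l=1$ gives the $(3,q)$-torus knots and links, the first being the $(3,8)$-torus knot. Their braids are powers of the three-strand braid $(\sigma_1\sigma_2)^2$ of the trefoil. Positivity is not needed, since the theorems also cover the alternating knot obtained by closing $(\sigma_1\sigma_2^{-5})^8$.

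The results have definite limits. We do not treat perturbations that break the symmetry, and we do not estimate $\eta$ or $R_0$. The vortex may change its knot type or form rungs, and we do not determine the precise core of the travelling wave. The trefoil of Ref. [12] is not covered: its two strands can fuse into a $2/3$-vortex at no leading-order cost.

The argument uses a symmetry that permutes the elementary charges, together with a total charge that is expensive to fuse. These ingredients can be sought in other non-Abelian media. In the cyclic phase, a natural next case is $q=4$, which contains the $(3,4)$-torus knot.

# Methods

## I. Vortices in the cyclic phase

The six real functions $|A|^2$, $\mathbf S$, $\operatorname{Re}\Psi_{20}$ and $\operatorname{Im}\Psi_{20}$ have independent differentials on $M$. Hence $W\ge c\operatorname{dist}(A,M)^2$.

The equation for $u=A-A_0$ has a polynomial nonlinearity of degree three. The standard subcritical theory therefore gives unique local solutions, continuous in $H^1$, that conserve $E$ and $P$ [18]. We also have

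$$|\operatorname{Im}\langle u,\partial W/\partial\bar A\rangle|\le C\sqrt W\,|u|.$$

For $|u|\le1$ this follows from $|\partial W/\partial\bar A|\le C\sqrt W|A|$. For $|u|>1$, use in addition $\operatorname{Im}\langle A,\partial W/\partial\bar A\rangle=0$. Thus $\|u\|_2$ grows at most linearly, and solutions are global. By uniqueness, symmetric solutions stay symmetric.

The group $\Gamma$ consists of the pairs $(n,x)\in\mathbb Z\times T^*$ for which $n \bmod 3$ is the class of $x$ in $T^*/Q_8\cong\mathbb Z_3$ [7,12]. It contains

$$\gamma_1=\left(1,\tfrac{1+\mathbf i+\mathbf j+\mathbf k}2\right),\qquad \gamma_2=\left(1,\tfrac{1-\mathbf i-\mathbf j+\mathbf k}2\right).$$

The map $G$ acts by conjugation with $\mathbf k$, so it exchanges $\gamma_1$ and $\gamma_2$. Direct multiplication gives

$$\gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2=\gamma_*. \tag{3}$$

We choose $\alpha$ so that the nearest-point projection is smooth within distance $2\alpha$ of $M$ and $|\det B-\det v|\le\frac12$ outside $K$. Then $n$ is the winding number of $\det B$.

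The metric on $M$ is $d\varphi^2+2|d\boldsymbol\omega|^2$, where $\varphi$ is the phase and $d\boldsymbol\omega$ is the infinitesimal spin rotation. Write $\operatorname{Re}x=\cos\vartheta$ with $0\le\vartheta\le\pi$. A shortest loop of charge $(n,x)$ has squared length $(2\pi n/3)^2+8\vartheta^2$ (compare [19]). We write this as $\frac{4\pi^2}3\mu$, with the following values.

| $\operatorname{Re}x$ | $1$ | $1/2$ | $0$ | $-1/2$ | $-1$ |
|---|---|---|---|---|---|
| $n \bmod 3$ | $0$ | $\pm1$ | $0$ | $\pm1$ | $0$ |
| $\mu$ | $n^2/3$ | $(n^2+2)/3$ | $n^2/3+3/2$ | $(n^2+8)/3$ | $n^2/3+6$ |

Following [16], let $\tau(\gamma)$ be the least sum of $\mu$ over all factorizations of $\gamma$. It is subadditive and invariant under conjugation and inversion.

**Lemma 1.**

*(i) We have $\mu\in\frac12\mathbb Z$ and $|n|\le\tau\le\mu$. A nontrivial charge has $\tau\ge1$, and it has $\tau\ge\frac32$ if $n=0$.*

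*(ii) If $\mu=n$, the charge is trivial, equals $(3,1)$, or has $n\in\{1,2\}$ and $\operatorname{Re}x=\frac12$.*

*(iii) If $G$ fixes $A\in M$, every element of $\pi_1(M,A)$ fixed by $G$ has $n\in3\mathbb Z$.*

*Proof.* The table gives (ii), $\mu\in\frac12\mathbb Z$ and $\mu\ge|n|$. It also gives $\mu\ge1$ for nontrivial charges, and $\mu\ge\frac32$ if in addition $n=0$. Two or more nontrivial factors cost at least $2$, which proves (i).

In (iii), $G$ is one of the three half-turns in the stabilizer of $A$. It acts as conjugation by $\mathbf i$, $\mathbf j$ or $\mathbf k$, whose centralizers in $T^*$ lie in $Q_8$. ∎

## II. Energy at fixed momentum

In this section and the next, consider any sequence of symmetric fields with

$$P=2\pi^2R^2,\qquad R\to\infty,\qquad E\le(1+o(1))E_R .$$

Put $\Lambda=\log R$, $s=R\Lambda^{-2}$ and $d=R\Lambda^{-11}$. Constants may depend on the couplings, $q$ and $\delta$. The word "most" means all but a fraction $o(1)$.

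### Preliminary estimates

Convolution does not increase the gradient energy. By Plancherel's theorem, it changes $P$ by at most $C\int|\nabla A|^2=O(R\Lambda)$. The field $B$ tends uniformly to $A_0$ at infinity.

By the Poincaré inequality, $\operatorname{dist}(B,M)^2$ at a point is at most $C$ times the energy of $A$ in the unit ball around that point. Thus $\int\operatorname{dist}(B,M)^2\le CR\Lambda$. Taking a maximal $2$-separated subset of $\{\operatorname{dist}(B,M)\ge1/\Lambda\}$, we also cover this set by at most $CR\Lambda^3$ open balls of radius $2$. We call these balls **beads**. Outside them, each directional derivative satisfies $|\partial v|\le(1+o(1))|\partial B|$.

Define

$$\varepsilon(y)=\int\left(|\nabla B|^2+\operatorname{dist}(B,M)^2\right)dz,\qquad \nu(y)=\frac3{2\pi}\int\operatorname{Im}\langle B-A_0,\partial_zB\rangle\,dz .$$

Then

$$\int\varepsilon\le CR\Lambda,\qquad\int\nu=3\pi R^2+O(R\Lambda),\qquad|\nabla\nu|\le C\varepsilon,\qquad|\nu-n(h)|\le C\varepsilon. \tag{4}$$

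The third estimate follows from $\nabla\nu=\frac3\pi\int\operatorname{Im}\langle\nabla_yB,\partial_zB\rangle\,dz$. The fourth holds wherever $h$ is defined, because integration by parts gives

$$\nu-n(h)=\frac3{2\pi}\int\operatorname{Im}\langle B-v,\partial_z(B+v)\rangle\,dz .$$

Consequently, the circular mean $\bar\nu(r)$ satisfies

$$\int r|\bar\nu'|\,dr\le CR\Lambda,\qquad|\bar\nu(r)|\le CR\Lambda/r. \tag{5}$$

### Slices

A **slice** is a vertical strip, a vertical half-plane, or a cylinder $C_r$ about the axis with $r\ge s$. It is **regular** if it meets at most $\Lambda^8$ beads and meets none within distance $d$ of its edges.

Take a regular slice with horizontal arclength $\sigma$, and let $\Lambda^{-1}\le a\le\Lambda$. In the coordinates $(\sigma,z/a)$, cover the bead sections by discs with radii between $1$ and $C\Lambda$. Grow these discs as in the Appendix, for

$$0\le\lambda\le\lambda_1=\log(R\Lambda^{-21})=(1-o(1))\Lambda.$$

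Their total radius is at most $C\Lambda^9e^\lambda\le CR\Lambda^{-12}$. They therefore neither reach an edge nor wrap around a cylinder. We call the projection of the final discs to the $y$-plane their **shadow**.

**Lemma 2.** *For a disc $D$ at time $\lambda$,*

$$\frac12\int_D\left(a^{-1}|\partial_\sigma B|^2+a|\partial_zB|^2\right)d\sigma\,dz\ \ge\ (1-o(1))\frac\pi3\int_0^\lambda\sum_{D'\subset D}\mu(D')\,d\lambda'\ \ge\ (1-o(1))\frac\pi3\lambda\,\tau(D),$$

*where $D'$ runs over the discs at time $\lambda'$. If points $y_i$ lie in order along the base of the slice and outside the shadow, then*

$$\sum_i\tau\big(h(y_i)^{-1}h(y_{i+1})\big)\le\sum_{D\ \mathrm{final}}\tau(D). \tag{6}$$

*On a cylinder the order may be cyclic.*

*Proof.* The change of coordinates reduces the integral to the case $a=1$. On a circle of radius $\varrho$, the Cauchy–Schwarz inequality gives $\frac12\oint|\nabla v|^2\ge\pi\mu/(3\varrho)$. Integrate this over the disjoint annuli swept out during growth, using $d\varrho=\varrho\,d\lambda'$.

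The charge of $D$ is a product of conjugates of the charges of the $D'$, which gives the second inequality. The same observation for the strip between $y_i$ and $y_{i+1}$ gives (6). ∎

Call a regular cylinder **quiet** if its final discs satisfy $\sum\tau(D)<12$.

**Lemma 3.** *On a quiet cylinder $C_r$, the function $h$ equals a constant $\gamma$ outside a set of length $CR\Lambda^{-12}$. Moreover, $n(\gamma)\in3\mathbb Z$ and*

$$r\,|\bar\nu(r)-n(\gamma)|\le CR\Lambda^{-12}\oint_{|y|=r}\varepsilon. \tag{7}$$

*Proof.* Let $J$ be the set of points of the circle whose entire $\mathcal R$-orbit avoids the shadow. We have $h(\mathcal Ry)=Gh(y)$.

Suppose that $h(\mathcal Ry)\ne h(y)$ for some $y\in J$. The $q$ successive differences along the orbit are then nontrivial and have $n=0$. By (6), $\sum\tau\ge3q/2\ge12$, a contradiction. Hence all values of $h$ on $J$ are fixed by $G$.

If two of these values differed, their interlaced orbits would give $\sum\tau\ge2q$. So $h$ is constant on $J$, and Lemma 1(iii) applies. To obtain (7), use $|\nu-n(\gamma)|\le C\varepsilon$ on $J$. The complement of $J$ is controlled by the oscillation of $\nu$ on the circle, which is at most $C\oint\varepsilon$. ∎

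### The isoperimetric inequality

Let $f$ be a step function on $(0,\infty)$ that has finitely many jumps and vanishes for large $r$. Set

$$\mathcal A=2\pi\int fr\,dr,\qquad X=2\pi\int r\,|df|,\qquad w=|\{0<f<3\}| .$$

For $u\ge0$, let $\ell(u)$ be the length of $\{f>u\}$, and let $L(u)$ be the sum of the endpoints of its component intervals. Then $\ell(u)\le\sup\{f>u\}\le L(u)$. Put

$$m=\frac13\int_0^3\ell,\qquad\xi=\int_0^\infty L-3m\ge0 .$$

**Lemma 4.** *We have $X\ge2\pi(3m+\xi)$, $\mathcal A\le\frac12\ell(0)X$, and*

$$12\pi\mathcal A+12\pi^2m\xi\le X^2+12\pi^2w^2 .$$

*Proof.* Integration over levels gives $X\ge2\pi\int_0^\infty L$ and $\mathcal A\le\pi\int_0^\infty\ell L$. These imply the first two claims.

For $0<u<3$, the value $\ell(u)$ lies in $[\ell(0)-w,\ell(0)]$. With $p=\ell(0)-m$, its variance on this interval is therefore at most $p(w-p)$. Hence

$$\int_0^\infty\ell L\le\int_0^3\ell^2+\ell(0)\xi\le3m^2+3p(w-p)+(m+p)\xi .$$

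It follows that

$$\pi^{-2}(12\pi\mathcal A-X^2)+12m\xi\le36p(w-p)+12p\xi-4\xi^2\le36pw-27p^2\le12w^2 .\qquad∎$$

**Proposition 5.** *Along the sequence, $E\ge(1-o(1))E_R$. All but $o(R\Lambda)$ of $\int|\nabla B|^2$ lies in a shell $|r-R|\le o(R)$. For most $r\in(0,R)$ we have $\bar\nu(r)=3+o(1)$.*

*Proof.* Multiply the integrals of $|\partial_rB|^2$, $|r^{-1}\partial_\theta B|^2$ and $|\partial_zB|^2$ by $3/(2\pi\Lambda)$, and add $R/\Lambda$ to each. Call the results $E_r,E_\theta,E_z$. Their sum is at most $6\pi R+o(R)$. Both

$$a=(E_r/E_z)^{1/2},\qquad b=(E_\theta/E_z)^{1/2}$$

lie in $[\Lambda^{-1},\Lambda]$.

*Step 1: choice of cylinders.* Let $r_i=(i+\omega)s$ for $i\ge1$, with $\omega$ uniform in $[0,1]$. Consider the following three quantities.

| Quantity | Mean | Required bound |
|---|---|---|
| Number of beads meeting some $C_{r_i}$ | $O(\Lambda^5)$ | $\Lambda^8$ |
| Number of beads within $d$ of some $C_{r_i}$ | $O(R\Lambda^{-6})$ | $R\Lambda^{-5}$ |
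| $\sum_i\oint_{r=r_i}\varepsilon$ | $O(\Lambda^3)$ | $\Lambda^4$ |

By Markov's inequality, all three bounds hold with probability $1-O(1/\Lambda)$. The nonnegative quantity

$$\frac{3s}{2\pi\Lambda}\sum_i\int_{C_{r_i}}\left(b^{-1}|r^{-1}\partial_\theta B|^2+b|\partial_zB|^2\right)$$

has mean at most $2\sqrt{E_\theta E_z}$. Fix $\omega$ so that the three bounds hold and this quantity is at most $2\sqrt{E_\theta E_z}+o(R)$. By (4) and (5), $|\nu|\le C\Lambda^4$ on all the chosen circles.

*Step 2: a step function.* Grow discs on each cylinder with parameter $b$. Put $f_i=n(\gamma)$ if $C_{r_i}$ is quiet, and $f_i=\bar\nu(r_i)$ otherwise. Let $f=f_1$ on $(0,r_1]$ and $f=f_i$ on $(r_{i-1},r_i]$ for $i\ge2$. Since $K$ is compact, $f$ vanishes for large $r$. From (7) and (5),

$$\sum_ir_i|f_i-\bar\nu(r_i)|=o(R),\qquad\int|f-\bar\nu|\,r\,dr\le CsR\Lambda=o(R^2). \tag{8}$$

In particular, $\mathcal A=3\pi R^2+o(R^2)$. Only cylinders that are not quiet contribute to $w$, so Lemma 2 gives

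$$12w\le2\sqrt{E_\theta E_z}+o(R). \tag{9}$$

*Step 3: the jumps.* Consider the strip $r_i\le r\le r_{i+1}$ at angle $\theta$. Let $\Theta_i$ be the set of angles at which it is not regular. A bead meets strips for at most two indices $i$, and for a set of angles of measure at most $C/r_i$. Counting the crowded strips and the beads near the edges gives

$$\sum_ir_i|\Theta_i|\le CR\Lambda^3/\Lambda^8+CR\Lambda^{-5}.$$

These angles thus contribute $O(R/\Lambda)$ to

$$\sum_ir_i\int|\nu(r_{i+1},\theta)-\nu(r_i,\theta)|\,d\theta.$$

At the other angles, replace $\nu$ by $n(h)$. By (4), the total error is $O(\Lambda^4)$. Now apply $|n|\le\tau$ and Lemma 2 with parameter $a$. Since $r_i\le r$ on each strip, (8) yields

$$X\le2\sqrt{E_rE_z}+o(R). \tag{10}$$

*Step 4: near equality.* From (9) and (10),

$$X^2+144w^2\le4(E_r+E_\theta)E_z+o(R^2)\le(E_r+E_\theta+E_z)^2+o(R^2).$$

Lemma 4 bounds the left side from below by

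$$(6\pi R)^2+(144-12\pi^2)w^2+12\pi^2m\xi-o(R^2).$$

Since $144>12\pi^2$, this proves the energy bound. It also gives $w=o(R)$ and $X\le6\pi R+o(R)$.

The first two claims of Lemma 4 now give $\ell(0)\ge R-o(R)$, and then $m=R+o(R)$ and $\xi=o(R)$. So for most $u\in(0,3)$, the set $\{f>u\}$ has length $R+o(R)$ and largest endpoint $R+o(R)$.

The jumps of $f$ in a shell $|r-R|\le o(R)$ therefore contribute $6\pi R-o(R)$ to $X$. Step 3, restricted to this shell and with $a=1$, places gradient energy $(1-o(1))E_R$ there.

Finally, $f\ge3$ on most of $(0,R)$, and $|\{f\ge6\}|\le\xi/3$. By the estimate behind (9), the cylinders that are not quiet account for a total length $w'$ with $12w'\le2\sqrt{E_\theta E_z}+o(R)$. Since $X=6\pi R+o(R)$, the first display of Step 4 with $w'$ in place of $w$ gives $w'=o(R)$. Thus $f=3$ on most of $(0,R)$, and (8) gives the last claim. ∎

## III. The strands and their topology

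From now on, discs are grown with parameter $a=1$.

**Proposition 6.** *Every sufficiently late member of the sequence has an axial charge. If that charge is $\gamma_*$, statement (a) holds.*

*Proof.* By Proposition 5 and Markov's inequality, we can choose $r_0\in(R/8,R/4)$ with the following properties:

- $C_{r_0}$ is regular and carries gradient energy $o(\Lambda)$;
- at most $R\Lambda^{-5}$ beads lie within $d$ of it;
- $\oint\varepsilon\le\Lambda^4$ on its base circle, and $\bar\nu(r_0)=3+o(1)$.

By Lemma 2, its discs are uncharged at all times $\lambda\ge\delta\Lambda/2$. By Lemma 3, $h$ equals some $\gamma$ with $n(\gamma)=3$ on most of the circle.

Let $H_\theta$ be the half-plane $r\ge r_0$ at angle $\theta$. For most $\theta$, it is regular, its edge misses the discs on the cylinder, and $h(r_0,\theta)=\gamma$. Its discs then have total charge $\gamma$. Hence $\sum\mu\ge3$ at every time, and its gradient energy is at least $(1-o(1))\pi\Lambda$.

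By Proposition 5, the mean of this energy over $\theta$ is at most $(1+o(1))\pi\Lambda$. So for most $\theta$ it equals $(1+o(1))\pi\Lambda$, with only $o(\Lambda)$ outside the shell. Call these angles **good**.

Fix a good angle. Since $\mu\in\frac12\mathbb Z$, Lemma 2 shows that $\sum\mu=3$ except during a set of times of measure $o(\Lambda)$. Choose a time $\lambda'\in[\delta\Lambda/3,\delta\Lambda/2]$ with $\sum\mu=3$. The discs at this time have total radius less than $R^\delta/2$. We call the charged ones **strands**.

Each strand carries energy at least $c\Lambda$, so it meets the shell. Therefore $h=\gamma$ along most of the segment $R/4<r<R/2$. Thus $\gamma$ is the axial charge.

Now let $\gamma=\gamma_*$. Whenever $\sum\mu=3=\sum n$, every disc has $\mu=n$. A single charged disc is impossible, because $\mu(\gamma_*)=9/2$. By Lemma 1(ii), the values of $n$ are $(1,2)$ or $(1,1,1)$.

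If the charges all commuted, their quaternion parts would lie in the centralizer of an element with real part $\frac12$. This centralizer is cyclic of order six. It contains no conjugate of $\mathbf k$, so the charges do not all commute.

Finally, choose a time $\lambda\ge(1-\delta/2)\Lambda$ with $\sum\mu=3$. At least two discs are charged at this time, and each contains a strand. Those strands are at least $e^\lambda-e^{\lambda'}\ge R^{1-\delta}$ apart. ∎

**Proposition 7.** *For sufficiently late members with axial charge $\gamma_*$, statement (b) holds.*

*Proof.* Let $N$ be as in the definition of a representing link. It is covered by the beads enlarged to radius $2R^{1/4}$. Each enlarged bead meets $H_\theta$ for a set of angles of measure $O(R^{-3/4})$. So for most $\theta$, at most $R^{1/4}\Lambda^4$ of them meet $H_\theta$. Every component of $N\cap H_\theta$ then has diameter at most

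$$4R^{1/2}\Lambda^4<R^{1-\delta}.$$

Fix such a good angle, with $H_\theta$ transverse to $\partial N$. Use the discs at time $\lambda'$ on $H_\theta$, and those at time $\delta\Lambda/2$ on $C_{r_0}$. Any of these discs that meets $K$ lies in $N$. In particular, every strand lies in $N$. Let $N_1$ be a component of $N$ that contains a strand.

*Step 1: some loop on $\partial N_1$ has $n\notin3\mathbb Z$.* The component of $N_1\cap H_\theta$ containing that strand is too small to contain all the strands. Its boundary therefore has total winding number $1$ or $2$, which proves the claim. It follows that $N_1$ is a solid torus.

*Step 2: $N_1$ misses the axis.* Otherwise $\mathcal RN_1=N_1$. The map $\mathcal R$ preserves the meridian and longitude classes up to sign, so $\mathcal R^2$ has Lefschetz number zero on $\partial N_1$. But it has fixed points there. Since its order exceeds two, they are isolated and have index $+1$, a contradiction.

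*Step 3: $N_1$ links the axis.* For a generic complex number $\zeta$ with $|\zeta|<\frac12$, the set $\{\det B=\zeta\}$ is a closed oriented curve in $K$, transverse to both slices. Take its part in $N_1\cap\{r\ge r_0\}$.

The endpoints of this part lie in discs on $C_{r_0}$ that are contained in $N_1$. Those discs are uncharged, so the endpoints in each have total sign zero. Joining them within the discs produces a cycle in $N_1$. Its linking number with the axis is, up to sign, the sum of $n$ over the strands in $N_1$. This sum is nonzero, so the longitude of $N_1$ links the axis.

*Step 4: the link is nontrivial.* Suppose it were trivial. Apply the equivariant loop theorem (Appendix) to $S^3\setminus\operatorname{int}N$, with $v(\infty)=A_0$. It gives a disc $\Delta$, bounded by a longitude of $N_1$, that equals or is disjoint from $\mathcal R\Delta$.

By Step 3, $\Delta$ meets the completed axis at some point $x_0$. Hence $\mathcal R\Delta=\Delta$ and $\mathcal RN_1=N_1$. The rotation preserves linking numbers with the axis. It therefore preserves the orientation of the longitude, and so also that of the meridian.

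The meridian generates $\pi_1(\partial N_1\cup\Delta,x_0)\cong\mathbb Z$, so $\mathcal R$ acts trivially on this group. Its image under $v$ is thus fixed by $G$. By Lemma 1(iii), every loop on $\partial N_1$ has $n\in3\mathbb Z$. This contradicts Step 1.

If the link is a knot, its torus is invariant and misses the axis, so the knot has period $q$. Since $q$ is even, Edmonds' bound (Appendix) gives genus at least $q/2$. ∎

*Proof of Theorem 1.* The sequence was arbitrary. Hence there are $\eta$ and $R_0$ such that Propositions 6 and 7, and the constructions in their proofs, apply to every symmetric field satisfying (2). A solution satisfies (2) at all times, so it always has an axial charge.

The field $B(t)$ is continuous in time in the uniform norm. A vertical line that misses the core therefore keeps its charge at nearby times. By Fatou's lemma, the times with a given axial charge form an open set. These sets partition $\mathbb R$, so the axial charge is always $\gamma_*$. ∎

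## IV. Knotted initial data and travelling waves

*Proof of Theorem 2(i).* A braid generator acts on two adjacent charges by $(\gamma,\gamma')\mapsto(\gamma',\gamma'^{-1}\gamma\gamma')$. By (3), applying $\sigma_1$ and then $\sigma_2$ gives

$$(\gamma_1,\gamma_2,\gamma_1)\mapsto(\gamma_2,\gamma_1,\gamma_2)=G(\gamma_1,\gamma_2,\gamma_1). \tag{11}$$

Conjugation acts doubly transitively on the four conjugates of $\gamma_1$. Any two of them therefore satisfy $\gamma\gamma'\gamma=\gamma'\gamma\gamma'$, so $\sigma_i^3$ acts trivially. Thus $\beta$ also acts as in (11).

We first construct a field at unit scale. Let $D$ be the disc of small radius $\kappa$ about $(r,z)=(1,0)$. Outside the torus swept out by $D$, choose a smooth axisymmetric phase $e^{i\phi}$ that equals $1$ outside a compact set and winds once along the $z$-axis. There set

$$v=e^{i\phi}\,O(\phi/2)\,A_0\,O(\phi/2)^T,$$

where $O$ denotes rotation about the third spin axis. This field is single-valued and fixed by $G$. It has charge $\gamma_*$ on $\partial D$.

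Remove three small round holes from $D$. By (3), the boundary values extend to a map $F$ with charges $(\gamma_1,\gamma_2,\gamma_1)$. We can take $F$ to be a constant-speed shortest loop on the boundary of each hole.

Let $\Phi_\theta$, for $0\le\theta\le2\pi/q$, be an isotopy that fixes $\partial D$ and translates the holes along $\beta$. By (11), the maps $F$ and $GF\circ\Phi_{2\pi/q}$ induce the same homomorphism on $\pi_1$. Since $\pi_2(M)=0$, they are joined by a homotopy $F_\theta$ fixed on $\partial D$. Run this homotopy within an angular interval of small length $\kappa'$.

Set $v=F_\theta\circ\Phi_\theta^{-1}$, and extend it to all $\theta$ by symmetry. Inside each hole, take $v$ constant along rays from the center. Dilate space by $R'$, and multiply $v$ by $\min(1,\varrho)$, where $\varrho$ is the cross-sectional distance to the nearest center. This gives a symmetric field $A\in A_0+H^1$.

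The three strands have slope $O(\kappa)$. Outside the short angular intervals, each costs $\frac\pi3\log R'$ per unit length to leading order. The potential energy is $O(R')$. Therefore

$$E\le2\pi^2R'\log R'\,(1+C\kappa+C_\kappa\kappa')+C_{\kappa,\kappa'}R'.$$

A vertical line contributes $2\pi n/3$ to the momentum, with $0\le n\le3$. The exceptions form a set of area $O(R')$, on which the contribution is bounded. We have $n=3$ inside the ring and $n=0$ outside it, so

$$P=2\pi^2R'^2\,(1+O(\kappa))+O_\kappa(R').$$

Choose $\kappa$, then $\kappa'$, and then let $R'$ grow. By continuity in $R'$, we obtain $E<(1+\eta/2)E_R$ for every large $R$, with axial charge $\gamma_*$. Since $\eta$ can be arbitrarily small here, this also completes the proof of (1).

The core lies within a bounded distance of the closed braid. It has points near every point of that curve, because the strands are charged. The tubes of radius $2R^\delta$ thus represent the vortex. All these properties persist under small symmetric $H^1$ perturbations. ∎

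*Proof of Theorem 2(ii).* Fix a large $R$. Consider the symmetric fields that satisfy (2) and have axial charge $\gamma_*$. The axial charge is locally constant on the set defined by (2), so this class is closed in $A_0+H^1$. By part (i), the infimum of $E$ on it is strictly below $(1+\eta)E_R$.

Ekeland's variational principle [20] gives a minimizing sequence $A_j$ and real numbers $V_j$ such that

$$E'(A_j)-V_jP'(A_j)\to0\quad\text{in }H^{-1}.$$

This holds first for symmetric variations, and then for all variations by averaging over the symmetry group.

Translate each $A_j$ vertically so that a strand in one of its good half-planes meets $z=0$. The fields $A_j-A_0$ are bounded in $L^6$, with gradients bounded in $L^2$. A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$, to a symmetric finite-energy field $A$. Moreover, $B_j\to B$ locally uniformly. Since $B-A_0\in W^{1,6}$, the field $B$ tends to $A_0$ at infinity, and its core $K$ is compact.

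Take a ball $U$ that contains the $3R$-neighborhoods of $K$ and of the origin. Fix $j$ so large that $|B_j-B|<\alpha/4$ on $U$. The beads of $B_j$ then cover $K$. Among the small discs used for $B_j$ in Proposition 7, keep those contained in $U$. They cover the sections of $K$, and linear interpolation shows that they have the same charges for $B$ as for $B_j$.

The retained discs on $C_{r_0}$ are uncharged. So the function $h$ of $B$ is constant on that circle outside their projections. By symmetry and Lemma 1(iii), its value has $n\in3\mathbb Z$.

On each good half-plane, this $n$ is the sum over the retained strands. Hence either no strand is retained on any good half-plane, or all are retained on every one. Our choice of translation excludes the first case. Thus $B$ satisfies (a), and the proof of Proposition 7 gives (b).

In particular, $A\ne A_0$. Since $A-A_0\in L^6$, we have $\partial_zA\not\equiv0$. Testing against a compactly supported variation on which $P'(A)\ne0$ shows that $V_j$ converges to some $V$. In the limit,

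$$-\tfrac12\Delta A+\partial W/\partial\bar A=-iV\partial_zA,$$

so $A(y,z-Vt)$ solves the GP equation. If $V$ were zero, the Derrick–Pohozaev identity would give $\frac12\int|\nabla A|^2+3\int W=0$, which is impossible. ∎

## Appendix: Mathematical background

**Growth of discs** [15]. Start with finitely many closed discs. Whenever two meet, replace them by a disc that contains both and whose radius is the sum of their radii. Between such mergers, expand every disc concentrically according to $d\varrho/d\lambda=\varrho$.

The total radius grows by the factor $e^\lambda$, and the annuli swept out are disjoint. If all initial radii are at least $1$, all radii at time $\lambda$ are at least $e^\lambda$. The union at time $\lambda$ then contains the $(e^\lambda-e^{\lambda'})$-neighborhood of the union at any earlier time $\lambda'$.

**Theorem (equivariant loop theorem, Meeks and Yau [21]).** *Let a finite group act smoothly on a compact oriented $3$-manifold $Y$, preserving orientation. Let $S$ be a boundary component for which $\pi_1(S)\to\pi_1(Y)$ is not injective. Then there is a properly embedded disc, with boundary essential in $S$, that equals or is disjoint from each of its translates.*

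**Theorem (Edmonds [22]).** *A nontrivial knot of genus $g$ and period $q$ satisfies $q\le2g+1$.*
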